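\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R} \def\Z{\mathbb Z} \def\C{\mathbb C} \def\Q{\mathbb Q}
\def\DD{\mathbb D} \def\OO{\mathcal O} \def\NN{\mathcal N} \def\cD{\mathcal D}
\def\Tr{\operatorname{Tr}}

\begin{document}

\title{Multiples of complex numbers with\\ bounded partial quotients and\\
the mixed Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the mixed Littlewood conjecture of de Mathan and Teuli\'e is false for
complex numbers, over the Gaussian integers and over every imaginary quadratic field. It
fails, on a set of positive Hausdorff dimension, for every sufficiently sparse
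divisibility sequence composed of finitely many primes; for the sequence $2^{k!}$ the
dimension is at least $1$. We also study the numbers $z$ such that, for every $n$
composed of primes congruent to $\pm1$ modulo $8$, the Hurwitz partial quotients of $nz$
are eventually of absolute value less than $6$. These form a set of dimension exactly
$1$. The numbers are obtained as limits of chains of circles without rational points.
\end{abstract}

\section{Introduction}

If a real irrational number has bounded partial quotients, then so has each of its
multiples. How the bound depends on the multiple is the subject of a well-known
conjecture of de Mathan and Teuli\'e \cite{MT}. Let $\cD=\{d_k\}$ be a {\it divisibility
sequence}, that is, a sequence of integers $1=d_0<d_1<\cdots$ each dividing the next,
and put $|q|_\cD=\inf\{d_k^{-1}\mid d_k \mbox{ divides } q\}$. The {\it mixed Littlewood
conjecture} asserts that
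\begin{equation}\label{MLC}
\inf_{q\neq 0}\ |q|\cdot|q|_\cD\cdot\langle qz\rangle=0
\end{equation}
for every real $z$, where $\langle\cdot\rangle$ is the distance to the nearest integer.
Equivalently, the partial quotients of the numbers $d_kz$, with $z$ irrational, never
have a common bound.

When $d_k=p^k$, with $p$ a prime, Einsiedler and Kleinbock \cite{EK} proved that the
exceptions to (\ref{MLC}) form a set of Hausdorff dimension zero. Einsiedler, Fishman
and Shapira \cite{EFS} proved that the partial quotients of all the multiples $nz$ have
no common bound, even when finitely many are ignored in each expansion; see also
\cite{BBEK}. In the other direction, Badziahin and Velani \cite{BV} showed that
(\ref{MLC}) fails on a set of full dimension once a suitable unbounded factor is
inserted, which can be taken to grow more slowly when $\cD$ is sparse. Over function
fields of odd characteristic the analogue of the conjecture is false \cite{ANL},
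\cite{LS}.

The same questions arise for complex numbers and Gaussian integers. Here continued
fractions go back to Hurwitz \cite{H}, and Dani and Nogueira \cite{DN} developed a
general theory of them, with applications to binary quadratic forms. One feature of the
complex case has no real counterpart. As was found by Hensley \cite{Hen} and by Bosma
and Gruenewald \cite{BG}, and extended to all imaginary quadratic fields by Hines
\cite{Hi}, there are whole circles of numbers with bounded partial quotients, namely the
zero sets of anisotropic integral Hermitian forms. These correspond to compact orbits of
intermediate subgroups, which are known to affect the rigidity of diagonal actions over
CM fields; see \cite{T}.

In this article we use such circles to disprove (\ref{MLC}) over every imaginary
quadratic field. The sequence $\cD$ can be prescribed in advance, and the set of
counterexamples is large. Suppose that all the primes dividing the $d_k$ split in one
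real quadratic field, which is automatic if they are finite in number. We show that if
$d_{k+1}\geq d_k^C$, for a certain constant $C$, then (\ref{MLC}) fails on a set of
positive dimension, and that if $\log d_{k+1}/\log d_k\to\infty$ then it fails on a set
of dimension at least $1$; see Theorem~\ref{main} and Corollary~\ref{cor:MLC}.

The starting point is that the bound given by a circle holds also for $nz$, whenever $n$
divides the leading coefficient of the form. One circle thus serves only finitely many
$n$. We move from circle to circle, making the leading coefficient more divisible at
each move, so that the multiples already treated need no further attention.

In \S2 we translate the problem into one about lattices. In \S3 we construct two
circles, meeting at real points and at $p$-adic points for all the relevant primes,
between which the moves can be made. Sections 4 and 5 deal with the main difficulty: the
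congruence required for a move must be reached while the newest multiple, which is not
yet served by any circle, is kept under control. This is done with an expansion property
of congruence quotients; see Proposition~\ref{steer}. The numbers are constructed in
\S6.

In \S7 we use a theorem of Einsiedler and Lindenstrauss \cite{EL} to show that for the
asymptotic form of the problem the dimension $1$ is exact. For every integer $d\geq2$,
the complex numbers $z$ for which the Lagrange constants of all the $d^kz$ are bounded
away from zero form a set of dimension exactly $1$, whereas for real numbers the
dimension is zero; see Theorem~\ref{dim}. In \S8 the results are applied to Hurwitz
continued fractions and to values of binary quadratic forms. Our method does not decide
(\ref{MLC}) for real numbers, or for sequences with bounded ratios such as $\{p^k\}$.

\section{Preliminaries on multiples and lattices}

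Let $K=\Q(\delta)$, where $\delta=\sqrt{-D}$ and $D\geq1$ is squarefree, and let $\OO$
be its ring of integers. From now on $\langle z\rangle$ is the distance from $z\in\C$ to
$\OO$, and $q$ ranges over $\OO$, also in (\ref{MLC}). We put
$$m(z)=\inf_{q\neq0}|q|\langle qz\rangle,\qquad
c(z)=\liminf_{|q|\to\infty}|q|\langle qz\rangle ,$$
and call $c(z)$ the {\it Lagrange constant} of $z$. Writing $q=d_kq'$ we see that
\begin{equation}\label{equiv}
\inf_{q\neq0}|q|\cdot|q|_\cD\cdot\langle qz\rangle=\inf_{k\geq0}m(d_kz).
\end{equation}

Vectors in $\C^2$ are regarded as columns. We write $e_1=(1,0)$ and $v_z=(z,1)$, and
denote by $[v]\in\C\cup\{\infty\}$ the point determined by $v\neq0$. The chordal
distance between $[v]$ and $[w]$ is $|\det(v,w)|/\|v\|\|w\|$. Matrices carry the
operator norm, so $\|g^{-1}\|=\|g\|$ for $g\in SL(2,\C)$.

An {\it integral Hermitian form} is a function
$H(x,y)=A_1|x|^2+\Tr(A_2x\bar y)+A_3|y|^2$, with $A_1,A_3\in\Z$ and $A_2\in\OO$. Its
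discriminant $|A_2|^2-A_1A_3$ is unchanged by substitutions of determinant $1$. The form
is {\it anisotropic} if it has no zero in $\OO^2\setminus\{0\}$.

For an integer $n\geq1$ and $g\in SL(2,\OO)$ let
$$\Lambda_n(g)=g^{-1}(\OO\times n\OO),\qquad
\rho_n(g)=n^{-1/2}\min\{\|v\|\mid v\in\Lambda_n(g),\ v\neq0\}.$$
Since $\Lambda_n(g)$ contains $n\OO^2$, both depend only on $g$ modulo $n$. We shall
bound $\rho_n$ from below in three ways. The third is the familiar observation, used in
Schmidt's games, that there is at most one short direction to be avoided.

\begin{lemma}\label{thick}
Let $n\geq1$ and $g\in SL(2,\OO)$.

i) If $H$ is an anisotropic integral Hermitian form and $n$ divides $H(g^{-1}e_1)$, then
$|H(v)|\geq n$ for all nonzero $v\in\Lambda_n(g)$. Hence $\rho_n(g)\geq\eta_H$, where
$\eta_H>0$ depends only on $H$.

ii) $\rho_n(g)\geq\min\{\|g^{-1}e_1\|/\sqrt n,\ \sqrt n/\|g\|\}$.

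iii) Suppose that $\rho_n(g)\geq\eta>0$. Then there is a vector $v\neq0$ such that
$\rho_n(g\gamma)\geq\eta$ for all $\gamma\in SL(2,\OO)$ satisfying
$\|\gamma\|\leq\eta^{-1}$ and $\|\gamma^{-1}v\|\geq\|v\|$.
\end{lemma}

\proof i) The leading coefficient of $H\circ g^{-1}$ is divisible by $n$, and hence so
are all its values on $\OO\times n\OO$.

ii) Let $(x,y)$ be a nonzero element of $\OO\times n\OO$. If $y=0$ then
$\|g^{-1}(x,y)\|\geq\|g^{-1}e_1\|$, and otherwise $\|g^{-1}(x,y)\|\geq n/\|g\|$.

iii) The determinant of two vectors of $\Lambda_n(g)$ lies in $n\OO$. Hence all its
vectors of length less than $\sqrt n$ are proportional to one vector $v\neq0$. If
$\rho_n(g\gamma)<\eta$, there is a $w\in\Lambda_n(g)$ with
$\|\gamma^{-1}w\|<\eta\sqrt n\leq\|w\|$. Then $\|w\|<\|\gamma\|\eta\sqrt n\leq\sqrt n$.
So $w$ is proportional to $v$, and $\|\gamma^{-1}v\|<\|v\|$. \hfill$\Box$

\medskip
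Now let $\DD\subset\C$ be a closed disc, and let $\Sigma$ be a finite set of elements of
$SL(2,\OO)$ which map $\DD$ into its interior. Let $T$ be the largest of their norms. We
refer to the elements of $\Sigma$ as {\it letters} and to their products as {\it words}.
Define $J(g,w)$ by $gv_w=J(g,w)v_{g(w)}$.

\begin{lemma}\label{dist}
There exist $B\geq1$ and $\lambda>1$ such that for every word $g$ of length $l$, every
word $h$ and every $w\in\DD$ we have $\|v_w\|\leq B$ and
$$B^{-1}\|g\|\leq|J(g,w)|\leq B\|g\|,\quad \|g^{-1}e_1\|\geq B^{-1}\|g\|,\quad
\|hg\|\geq B^{-1}\lambda^l\|h\|.$$
\end{lemma}

\proof There is a larger open disc $\DD'$ which all the letters map into $\DD$. The
affine function $J(g,\cdot)$ has no zero in $\DD'$, so its absolute values at any two
points of $\DD$ are comparable. Also $\|gv_w\|\asymp|J(g,w)|$, since $g(w)\in\DD$. As
two of the $v_w$ form a basis, the first estimate follows. The second holds since
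$|J(g,w)|=|\det(g^{-1}e_1,v_w)|$. By the Schwarz lemma the letters contract the
hyperbolic metric of $\DD'$ uniformly, so $|J(g,w)|^{-2}=|g'(w)|\ll\lambda^{-2l}$ for
some $\lambda>1$. The third estimate now follows from $J(hg,w)=J(h,g(w))J(g,w)$.
\hfill$\Box$

\medskip
Given a sequence $\{\gamma_j\}_{j\geq1}$ of letters we put $g_0=I$ and
$g_j=\gamma_1\cdots\gamma_j$. The discs $g_j(\DD)$ decrease to a point $z$, which we
call the {\it limit} of the sequence. By Lemma~\ref{dist},
\begin{equation}\label{small}
\|g_j^{-1}v_z\|\leq B^2/\|g_j\|\quad\mbox{for all } j.
\end{equation}

\begin{proposition}\label{bad}
Let $n\geq1$ and $0<\eta\leq1$. If $\rho_n(g_j)\geq\eta$ for all $j$ such that
$\|g_j\|\geq\sqrt n$, then $m(nz)\geq\eta^2/(4B^2T)$.
\end{proposition}

\proof Let $x,q\in\OO$, $q\neq0$, and put $Y=2B^2|q|\sqrt n/\eta$. Let $j$ be the least
index with $\|g_j\|\geq Y$; then $\sqrt n\leq\|g_j\|\leq TY$. We apply $g_j^{-1}$ to
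\begin{equation}\label{split}
(x,nq)=nq\,v_z+(x-qnz)e_1 .
\end{equation}
By (\ref{small}) this gives $\eta\sqrt n\leq\frac12\eta\sqrt n+TY|x-qnz|$, that is,
$|q||x-qnz|\geq\eta^2/(4B^2T)$. \hfill$\Box$

\section{A pair of circles}

Through \S\S3--6 we fix a real quadratic field $F=\Q(\sqrt\Delta)$, with $\Delta>1$
squarefree. We denote by $\NN_F$ the set of positive integers all of whose prime factors
split in $F$.

We fix also an integer $b\geq1$ such that $N=\Delta+Db^2$ is not a norm from $K$. To
find one, take an odd prime $r$ modulo which both $-D$ and $\Delta$ are non-residues.
Then $r$ divides $\Delta+Db^2$ for some $b$, and after replacing $b$ by $b+r$ if
necessary, $r^2$ does not. As $r$ is inert in $K$, such an $N$ is not a norm. For $D=1$
and $\Delta=2$ we take $b=1$ and $N=3$.

\begin{proposition}\label{pair}
There exist anisotropic integral Hermitian forms $H_+$, $H_-$ of discriminant $N$,
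subsets $V_+,V_-$ of $\OO^2$ and an $m_*\in\NN_F$ such that the following hold, where
$\Gamma_\pm$ is the stabilizer of $H_\pm$ in $SL(2,\OO)$:

i) $\Gamma_+\cap\Gamma_-$ contains an element $\alpha$ with real trace greater than $2$;

ii) $e_1\in V_+$, and $V_\pm$ is invariant under $\Gamma_\pm$;

iii) for any $v\in V_\pm$ and $m\in\NN_F$ there is a $\gamma\in\Gamma_\pm$ such that,
for all $\gamma'\in\Gamma_\pm$ congruent to $\gamma$ modulo $m_*m$, we have
$\gamma'v\in V_\mp$ and $m$ divides $H_\mp(\gamma'v)$.
\end{proposition}

\proof We begin with the forms
$$H_\pm(x,y)=|x\mp b\delta y|^2-N|y|^2=|x|^2-\Delta|y|^2\pm b\delta(x\bar y-\bar xy).$$
They have discriminant $N$, and are anisotropic since $N$ is not a norm. If
$s^2-\Delta t^2=1$, with positive integers $s,t$, then the second expression shows that
$\alpha=\left(\begin{smallmatrix}s&\Delta t\\ t&s\end{smallmatrix}\right)$ preserves
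both forms.

Let $p$ be a prime split in $F$, and let $\theta=\theta_p\in\Z_p$ satisfy
$\theta^2=\Delta$. Put $\OO_p=\OO\otimes\Z_p$ and $K_p=K\otimes\Q_p$, and let
$G_{\pm,p}$ be the stabilizer of $H_\pm$ in $SL(2,\OO_p)$. The vectors $u=(\theta,1)$
and $u'=(-\theta,1)$ form a basis of $K_p^2$, and a direct computation gives
\begin{equation}\label{coord}
H_\pm(xu+yu')=-2\theta\Tr\big((\theta\pm b\delta)\bar xy\big).
\end{equation}
Let $\omega_\pm=\delta(\theta\mp b\delta)=\theta\delta\pm bD$. These two elements form a
basis of $K_p$ over $\Q_p$, and $(\theta\pm b\delta)\omega_\pm=N\delta$ has trace zero.
Hence, in the coordinates of (\ref{coord}) and for $t\in\Q_p$, the maps
\begin{equation}\label{unip}
(x,y)\mapsto(x,\,y+t\omega_\pm x)\quad\mbox{and}\quad
(x,y)\mapsto(x+t\bar\omega_\pm y,\,y)
\end{equation}
preserve $H_\pm$. As $\det(u,u')=2\theta$, they belong to $G_{\pm,p}$ when
$t\in2\theta\Z_p$. Let
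$$U_p=\{x\,(u+(t_+\omega_++t_-\omega_-)u')\mid x\in\OO_p^*,\ t_+,t_-\in2\theta\Z_p\}.$$
This is a compact open subset of $\OO_p^2$ containing $u$. For a vector in $U_p$, the
first map in (\ref{unip}), with $t=-t_\pm$, replaces $t_\pm$ by $0$. By (\ref{coord})
the resulting vector is a zero of $H_\mp$. Thus
\begin{equation}\label{local}
\mbox{every $G_{\pm,p}$-orbit meeting $U_p$ contains a zero of $H_\mp$ lying in $U_p$.}
\end{equation}

Call a split prime {\it exceptional} if it divides $2bD\Delta N$. Suppose that $p$ is
not exceptional. Then $u,u'$ is a basis of $\OO_p^2$, the $\omega_\pm$ are units and
form a basis of $\OO_p$, and $U_p$ consists of all the $xu+yu'$ with $x\in\OO_p^*$ and
$y\in\OO_p$. Let $xu+yu'$ be unimodular, meaning that its coordinates generate the unit
ideal. The ring $\OO_p$ has at most two maximal ideals, and each contains
$x+t\bar\omega_\pm y$ for at most one residue of $t$ modulo $p$. Since $p\geq3$, the
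second map in (\ref{unip}) takes the vector into $U_p$ for some $t\in\Z_p$. So the
$G_{\pm,p}$-orbit of every unimodular vector meets $U_p$.

Let $V_\pm$ be the set of unimodular $v\in\OO^2$ whose $G_{\pm,p}$-orbit meets $U_p$ for
each exceptional $p$; it is invariant under $\Gamma_\pm$. Let $m_*$ be a product of
positive powers of the exceptional primes such that $U_p+m_*\OO_p^2=U_p$ for each of
them. Let $v\in V_\pm$ and $m\in\NN_F$. By (\ref{local}), for every $p$ dividing $m_*m$
there is a $\gamma_p\in G_{\pm,p}$ with $\gamma_pv\in U_p$ and $H_\mp(\gamma_pv)=0$. The
group $SU(H_\pm)$ is a form of $SL(2)$ over $\Q$ whose real points are noncompact. So by
the strong approximation theorem (\cite{PR}, Theorem~7.12) there is a
$\gamma\in\Gamma_\pm$ congruent to each $\gamma_p$ modulo $m_*m\OO_p$. This proves
(iii).

Finally, if $t\in\Z$ is close enough to $\theta_p$ for all exceptional $p$, then
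$(t,1)\in V_+$. A change of variables in $SL(2,\OO)$ taking $(t,1)$ to $e_1$ preserves
all that has been proved, and gives (ii). \hfill$\Box$

\section{Two families of fractional transformations}

Let $\xi$ and $\xi'$ be the attracting and repelling fixed points of $\alpha$. They lie
on both the circles $H_\pm(v_z)=0$. From now on we take
$$\DD=\{w\in\C\mid|w-\xi|\leq\textstyle\frac12|w-\xi'|\},$$
a closed disc which $\alpha$ maps into its interior.

In this section and the next we fix a sign and write $H$, $\Gamma$ for $H_\pm$,
$\Gamma_\pm$. As $H$ is anisotropic, $\Gamma$ is a cocompact lattice in the stabilizer
$SU(H)$ of $H$ in $SL(2,\C)$. In particular all its orbits on the circle of $H$ are
dense in the circle.

Let $\Gamma_m$ denote the image of $\Gamma$ in $SL(2,\OO/m\OO)$. To a finite family in
$\Gamma$, with repetitions allowed, we associate the operator which takes a function $f$
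on $\Gamma_m$ to the average of the functions $x\mapsto f(x\gamma)$ over the family. We
call the family {\it expanding} if for every $m$ this operator has $L^2$ norm at most
$\frac1{10}$ on the functions of mean zero.

By Selberg's eigenvalue bound and the Jacquet--Langlands correspondence, $\Gamma$ has
property $(\tau)$ for congruence subgroups; see \cite{Lu}, Chapter~4, and \cite{Cl}.
This means that for a finite symmetric generating set containing the identity the above
norms are bounded by a constant less than $1$, independent of $m$. The products of a
fixed large number of the generators therefore form an expanding family.

\begin{lemma}\label{Psi}
There is an expanding family $\Psi$ in $\Gamma$, whose members map $\DD$ into its
interior, such that for every $v\in\C^2$ each of the inequalities $\|\gamma v\|<\|v\|$
and $\|\gamma^{-1}v\|<\|v\|$ holds for at most a tenth of the members $\gamma$.
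\end{lemma}

\proof Let $S$ be an expanding family. Multiplying it on the right by a suitable element
of $\Gamma$, we may assume that $s(\xi)\neq\xi'$ for all $s\in S$. Choose
$\sigma_i,\tau_j\in\Gamma$, $1\leq i,j\leq10$, such that the $\sigma_i(\xi)$ are
distinct interior points of $\DD$ and the $\tau_j^{-1}(\xi')$ are distinct points
outside $\DD$. For every $n$ the family
$$\Psi=\{\sigma_i\alpha^ns\alpha^n\tau_j\mid 1\leq i,j\leq10,\ s\in S\}$$
is expanding. Let $\varepsilon>1$ be the larger eigenvalue of $\alpha$. As $n\to\infty$,
the matrices $\varepsilon^{-2n}\sigma_i\alpha^ns\alpha^n\tau_j$ converge to a matrix of
rank one with image $\sigma_i(\xi)$ and kernel $\tau_j^{-1}(\xi')$. Their adjugates
converge to a matrix of rank one with kernel $\sigma_i(\xi)$. So for large $n$ each
member $\gamma$ maps $\DD$ into its interior. Moreover $\|\gamma v\|<\|v\|$ forces $[v]$
to be close to $\tau_j^{-1}(\xi')$, which determines $j$. Similarly
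$\|\gamma^{-1}v\|<\|v\|$ forces $[v]$ to be close to $\sigma_i(\xi)$, which determines
$i$. \hfill$\Box$

\medskip
The second family will be responsible for the dimension.

\begin{lemma}\label{Phi}
Let $0<\epsilon<1$, let $T_0$ be sufficiently large, and put
$M=\lceil T_0^{2-2\epsilon}\rceil$. There is a finite set $\Phi\subset\Gamma$ of
elements of norm at most $T_0$, mapping $\DD$ onto pairwise disjoint subsets of its
interior, such that for every $v\in\C^2$ at least $M$ elements $\gamma\in\Phi$ satisfy
$\|\gamma^{-1}v\|\geq\|v\|$.
\end{lemma}

\proof Fix a closed arc $I$ of the circle of $H$ in the interior of $\DD$. Fix also
$\beta_1,\beta_2\in\Gamma$ with $\beta_1(\DD)\cap\beta_2(\DD)=\emptyset$; we may take
$\beta_i$ to be $\sigma_i$ times a large power of $\alpha$. Let $n$ be large and
$t=\|\alpha^n\|$. The implied constants below do not depend on $n$.

For $x\in I$ choose $k$, in a fixed maximal compact subgroup of $SU(H)$, with
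$k(\xi)=x$. By cocompactness there is an $h$, in a fixed compact set, such that
$k\alpha^nh\in\Gamma$. For at least one $i\in\{1,2\}$ the set $h\beta_i(\DD)$ is at
chordal distance $\gg1$ from $\xi'$. Put $\gamma_x=k\alpha^nh\beta_i$. Then
$\|\gamma_x\|\ll t$, $\|\gamma_xv_\xi\|\gg t$, and $\gamma_x(\DD)$ lies within
$O(t^{-2})$ of $x$.

Let $\Phi$ consist of the $\gamma_x$ for $\gg t^2$ points $x\in I$, spaced by a large
constant times $t^{-2}$. The sets $\gamma_x(\DD)$ are then disjoint and interior to
$\DD$. If $\|v\|=1$ and $\|\gamma_x^{-1}v\|<1$, then
$|\det(v,\gamma_xv_\xi)|=|\det(\gamma_x^{-1}v,v_\xi)|\ll1$, so $x$ is within chordal
distance $O(t^{-1})$ of $[v]$. This happens for only $O(t)$ of the points. It remains to
choose $n$ so that $t$ is comparable to a sufficiently small constant times $T_0$.
\hfill$\Box$

\section{Paths in congruence quotients}

We now show that any residue class at which $\rho_n$ is not small can be reached by a
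short word, without $\rho_n$ becoming small on the way. The point is that the lower
bound does not deteriorate with $n$.

\begin{proposition}\label{steer}
Let $\eta>0$ be such that $\|\psi\|\leq\eta^{-1}$ for all $\psi\in\Psi$. Let $m\geq2$ be
a multiple of $n$, and let $g\in SL(2,\OO)$ and $\gamma\in\Gamma$ satisfy
$\rho_n(g)\geq\eta$ and $\rho_n(g\gamma)\geq\eta$. Then there exist
$\psi_1,\dots,\psi_l\in\Psi$, with $l\leq11\log m$, such that
$$\psi_1\cdots\psi_l\equiv\gamma\ \ ({\rm mod}\ m)\quad\mbox{and}\quad
\rho_n(g\psi_1\cdots\psi_j)\geq\eta\ \mbox{ for all } j\leq l.$$
\end{proposition}

\proof Let $W=\{x\in\Gamma_m\mid\rho_n(gx)\geq\eta\}$. By Lemma~\ref{thick}(iii) and
Lemma~\ref{Psi}, for each $x\in W$ at least nine tenths of the $x\psi$, $\psi\in\Psi$,
lie in $W$. The same holds for the $x\psi^{-1}$.

Put $A_0=\{I\}$ and $A_{j+1}=A_j\Psi\cap W$, and let $a_j=|A_j|/|\Gamma_m|$. Consider
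the probability that $x\in A_j$ and $x\psi\in A_{j+1}$, for uniformly chosen
$x\in\Gamma_m$ and $\psi\in\Psi$. It is at least $\frac9{10}a_j$. Since $\Psi$ is
expanding, we get
$$\textstyle\frac9{10}a_j\leq a_ja_{j+1}+\frac1{10}\sqrt{a_ja_{j+1}}.$$
Hence either $a_{j+1}>\frac35$ or $a_{j+1}\geq9a_j$. As $|\Gamma_m|\leq m^8$, we have
$a_j>\frac35$ for some $j\leq4\log m+1$.

The same argument applies to the sets $A_0'=\{\gamma\}$,
$A'_{i+1}=A'_i\Psi^{-1}\cap W$. So $A_j$ meets $A_i'$ for some $i,j\leq4\log m+1$.
Joining the two paths at a common point gives the required word. \hfill$\Box$

\section{The mixed Littlewood conjecture for complex numbers}

We now come to the main result.

\begin{theorem}\label{main}
Let $K$, $F$ and $N$ be as in \S3, and let $0<\epsilon<\frac12$. There exist $C\geq2$
and $\kappa>0$ such that the following holds. For every divisibility sequence $\{d_k\}$
in $\NN_F$ with $d_{k+1}\geq d_k^C$ for all $k$, there is a set $E\subset\C$ of
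Hausdorff dimension at least $1-2\epsilon$ such that every $z\in E$ satisfies

i) $m(d_kz)\geq\kappa$ for all $k\geq0$, and

ii) $c(nz)\geq1/(2\sqrt N)$ for all $n\in\NN_F$.
\end{theorem}

\proof {\it Choice of constants.} Let $\Psi_\pm$ and $\Phi_\pm$ be given by
Lemmas~\ref{Psi} and~\ref{Phi}, with the same $T_0>1$ and $M$ for both signs. Let
$\Sigma$ consist of their members together with $\alpha$, and let $T$, $B$, $\lambda$ be
as in \S2. Put $\eta=\min\{\eta_{H_+},\eta_{H_-},B^{-1},T^{-1}\}$.

Choose $m_k\in\NN_F$, with $m_0=1$, such that $d_k$ divides $m_k$, $m_k$ divides
$m_{k+1}$, $m_k\leq d_k^2$, and every $n\in\NN_F$ divides some $m_k$. To do so, fix a
divisibility sequence in $\NN_F$ having the last property, and multiply $d_k$ by its
largest term not exceeding $d_k$.

Since $d_k\geq2^k$, there is an $L$, depending only on $m_*$, such that
$11\log(m_*m_k)+k\leq L\log d_k$ for all $k\geq1$. Choose $R$ so large that
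$$T^{L/R}\leq T_0^{\epsilon}\quad\mbox{and}\quad
B^{-1}\lambda^{R\log d}\geq\sqrt d\ \mbox{ for all } d\geq2 .$$
Finally let $C=2+4(R+L+2)\log T$.

\medskip
{\it The construction.} We build sequences of letters in stages $k=1,2,\dots$, denoting
the partial products by $g_j$ as before. At stage $k$ let $\sigma$ be the sign of
$(-1)^{k-1}$. The stage begins with a word $g$ satisfying
\begin{equation}\label{ind}
g^{-1}e_1\in V_\sigma,\qquad m_{k-1}\mbox{ divides }H_\sigma(g^{-1}e_1),
\end{equation}
all of whose partial products have norm less than $\sqrt{d_k}$. For $k=1$ the empty word
qualifies. The stage has three parts.

a) We append $\lceil R\log d_k\rceil$ letters from $\Phi_\sigma$, called the {\it free}
letters, allowing exactly $M$ choices for each. As long as all the partial products have
norm less than $\sqrt{d_k}$, we allow any $M$ fixed letters. By the choice of $R$, a
first index $j$ with $\|g_j\|\geq\sqrt{d_k}$ occurs within this part. Then
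$\|g_j\|\leq T\sqrt{d_k}$, so $\rho_{d_k}(g_j)\geq\eta$ by Lemmas~\ref{thick}(ii)
and~\ref{dist}. From then on we allow, at each step, $M$ letters which preserve the
inequality $\rho_{d_k}\geq\eta$. They exist by Lemmas~\ref{thick}(iii) and~\ref{Phi}.

b) Let $g$ be the word now reached; we still have $g^{-1}e_1\in V_\sigma$. By
Proposition~\ref{pair}(iii) there is a $\gamma\in\Gamma_\sigma$ such that, for all
$\gamma'\in\Gamma_\sigma$ congruent to $\gamma$ modulo $m_*m_k$,
\begin{equation}\label{next}
(g\gamma')^{-1}e_1\in V_{-\sigma},\qquad
m_k\mbox{ divides }H_{-\sigma}((g\gamma')^{-1}e_1).
\end{equation}
In particular $\rho_{d_k}(g\gamma)\geq\eta$, by Lemma~\ref{thick}(i). We apply
Proposition~\ref{steer} with $n=d_k$ and $m=m_*m_k$, and append one of the words in
$\Psi_\sigma$ which it provides. This achieves (\ref{next}), with
$\rho_{d_k}\geq\eta$ throughout.

c) We append $k$ letters $\alpha$. As $\alpha\in\Gamma_{-\sigma}$, this preserves
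(\ref{next}).

We have now reached (\ref{ind}) for stage $k+1$. Parts (b) and (c) use at most
$L\log d_k$ letters. Since $\sum_{i\leq k}\log d_i\leq2\log d_k$, the total number of
letters so far is at most $2(R+L+2)\log d_k$. Hence all the partial products have norm
less than $d_k^{C/2}\leq\sqrt{d_{k+1}}$, and the construction continues. Let $E$ be the
set of limits of the sequences so obtained.

Consider one of the sequences, with limit $z$. For $k\geq2$ let $I_k$ be the interval of
indices from the end of part (b) of stage $k-1$ to the end of stage $k$. All the letters
appended over this interval lie in $\Gamma_\sigma$, where $\sigma$ is the sign of stage
$k$. Hence the form
$$H_k=H_\sigma\circ g_j^{-1}$$
is the same for all $j\in I_k$, and $m_{k-1}$ divides $H_k(e_1)$. The intervals $I_k$
and $I_{k+1}$ have $k+1$ indices in common.

\medskip
{\it Proof of (i).} Let $k\geq1$. By construction $\rho_{d_k}(g_j)\geq\eta$ from the
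first index with $\|g_j\|\geq\sqrt{d_k}$ to the end of part (b) of stage $k$. Every
later index lies in some $I_{k'}$ with $k'>k$. As $d_k$ divides $m_{k'-1}$,
Lemma~\ref{thick}(i) gives the same inequality there. For $k=0$ we have $\rho_1=1$
identically. So (i) follows from Proposition~\ref{bad}, with $\kappa=\eta^2/(4B^2T)$.

\medskip
{\it Proof of (ii).} Fix $n\in\NN_F$ and an integer $r\geq1$. Let $x,q\in\OO$ with $|q|$
large, and let $j$ be the least index with $\|g_j\|\geq|q|$. Since the overlaps of the
intervals grow, there is a $k$ such that $j-r$ and $j+r$ lie in $I_k$ and $n$ divides
$m_{k-1}$. We compute $H_k(e_1)$ using $g_{j-r}$, and $H_k(v_z)$ using $g_{j+r}$. By
Lemma~\ref{dist} and (\ref{small}),
$$|H_k(e_1)|\ll\lambda^{-2r}|q|^2,\qquad |H_k(v_z)|\ll\lambda^{-2r}|q|^{-2}.$$
The basis $e_1,v_z$ has determinant $1$, so in this basis the middle coefficient of
$H_k$ has absolute value $(N+O(\lambda^{-4r}))^{1/2}$. Put $t=|q||x-qnz|$. By
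Lemma~\ref{thick}(i) and (\ref{split}),
$$n\leq|H_k(x,nq)|\leq2nt\,\big(N+O(\lambda^{-4r})\big)^{1/2}
+O\big(\lambda^{-2r}(t^2+n^2)\big).$$
Letting $|q|\to\infty$ and then $r\to\infty$, we get $c(nz)\geq1/(2\sqrt N)$.

\medskip
{\it The dimension.} Let $\mu$ be the probability measure on $E$ obtained by giving
equal weights to the $M$ choices of each free letter. In each stage the free letters
come first, and the others number at most $L/R$ times as many. So a partial product $g$
containing $f$ free letters has norm at most $T_0^fT^{Lf/R}\leq T_0^{(1+\epsilon)f}$.

Two different sequences first differ at a free letter, say after the common word $g$.
Their limits are $g(w)$ and $g(w')$, where $w$ and $w'$ lie in the images of $\DD$ under
different elements of $\Phi_\sigma$. Thus
$$|g(w)-g(w')|=\frac{|w-w'|}{|J(g,w)J(g,w')|}\gg\|g\|^{-2}.$$
Hence there is a $c_1>0$ such that, for every $f$, points of $E$ at distance less than
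$c_1T_0^{-2(1+\epsilon)f}$ have the same first $f$ free letters. A set of smaller
diameter than this therefore has measure at most $M^{-f}\leq T_0^{-2(1-\epsilon)f}$. By
the mass distribution principle,
$\dim E\geq(1-\epsilon)/(1+\epsilon)\geq1-2\epsilon$. \hfill$\Box$

\begin{corollary}\label{cor:MLC}
Let $\cD=\{d_k\}$ be a divisibility sequence such that all the primes dividing its terms
split in a real quadratic field $F$; such an $F$ exists whenever these primes are finite
in number. Let $E_\cD$ be the set of $z\in\C$ for which
$$\inf_{q\in\OO\setminus\{0\}}|q|\cdot|q|_\cD\cdot\langle qz\rangle>0 .$$
There is a constant $C$, depending only on $K$ and $F$, such that
$\dim E_\cD\geq\frac12$ if $d_{k+1}\geq d_k^C$ for all large $k$. If
$\log d_{k+1}/\log d_k\to\infty$ then $\dim E_\cD\geq1$.
\end{corollary}

\proof Primes $p_1,\dots,p_s$ split in $\Q(\sqrt\Delta)$ when $\Delta$ is a prime
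congruent to $1$ modulo $8p_1\cdots p_s$. Since $m(dz)\geq m(z)/d$, (\ref{equiv}) shows
that $E_\cD$ is unchanged if finitely many terms other than $d_0$ are omitted. We now
apply Theorem~\ref{main}, with $\epsilon=\frac14$ for the first assertion and with
$\epsilon\to0$ for the second. \hfill$\Box$

\section{Lagrange constants and Hausdorff dimension}

Assertion (ii) of Theorem~\ref{main} concerns a whole semigroup of multipliers, with no
condition of sparseness. For such semigroups we can determine the dimension.

\begin{theorem}\label{dim}
For every integer $d\geq2$ the set $\{z\in\C\mid\inf_{k\geq0}c(d^kz)>0\}$ has Hausdorff
dimension $1$. For every real quadratic field $F$ the same holds for the set
$\{z\in\C\mid c(nz)\geq1/(2\sqrt N)\mbox{ for all }n\in\NN_F\}$.
\end{theorem}

For the upper bound we follow the strategy of \cite{EKL} and \cite{EK}. Let $\mathbf G$
be the restriction of scalars of $SL(2)$ from $K$ to $\Q$, and let
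$\Q_S=\R\times\prod_{p|d}\Q_p$. Put
$$G=\mathbf G(\Q_S)=SL(2,\C)\times\prod_{p|d}SL(2,K_p),\quad
\Gamma_S=SL(2,\OO[1/d]),\quad X=\Gamma_S\backslash G.$$
By strong approximation, the quotient of $X$ by the compact group
$\prod_{p|d}SL(2,\OO_p)$ is $X_0=SL(2,\OO)\backslash SL(2,\C)$. Let $\pi:X\to X_0$ be
the quotient map. Let $a={\rm diag}(e^{-1/2},e^{1/2})$, in the factor $SL(2,\C)$, and
let $a'\in G$ be trivial in this factor and equal to ${\rm diag}(d^{-1},d)$ in the
others. They generate a closed subgroup $A\cong\Z^2$, acting on $X$ on the right.

We use the following special case of \cite{EL}, Theorem~1.3. {\it Let $\nu$ be an
$A$-invariant and ergodic probability measure on $X$, with entropy $h_\nu(a)>0$. Then
one of the following holds, for some $g\in G$.

\smallskip
1) $\nu$ is the homogeneous measure on $\Gamma_S\mathbf H(\Q_S)g$, where $\mathbf H$ is
a semisimple $\Q$-subgroup of $\mathbf G$ and $A\subset g^{-1}\mathbf H(\Q_S)g$.

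2) $\nu$ is supported on a compact orbit $\Gamma_SgP$ of a solvable group $P$ which
contains $A$ and normalizes $g^{-1}\mathbf L(\Q_S)g$, where $\mathbf L$ is a nontrivial
unipotent $\Q$-subgroup of $\mathbf G$.}

\begin{lemma}\label{entropy}
If $Z\subset X$ is compact, $Za=Z$ and $Za'\subset Z$, then the topological entropy of
$a$ on $Z$ is at most $1$.
\end{lemma}

\proof Otherwise $Z$ carries an $a$-invariant probability measure of entropy greater
than $1$. Its translates by the positive powers of $a'$ have the same entropy. On the
invariant measures supported in a fixed compact set, the entropy of $a$ is affine and
upper semicontinuous (see \cite{EKL}, \cite{EK}). So by averaging the translates,
passing to a limit and taking an ergodic component, we get an $A$-invariant and ergodic
$\nu$ on $Z$ with $h_\nu(a)>1$.

In case (1) we have $\mathbf H\neq\mathbf G$, since $X$ is not compact, and so
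$\dim\mathbf H\leq3$. On the Lie algebra of $g^{-1}\mathbf H(\R)g$ the eigenvalues of
${\rm Ad}\,a$ are among $e$, $1$, $e^{-1}$. By semisimplicity $e$ and $e^{-1}$ have the
same multiplicity, which is therefore at most $1$. Hence $h_\nu(a)\leq1$, a
contradiction.

In case (2) the group $\mathbf L(\R)$ has a unique fixed point in $\C\cup\{\infty\}$,
and it lies in $K\cup\{\infty\}$. The element $gag^{-1}$ normalizes $\mathbf L(\R)$, so
it fixes this point. Thus $\pi(\Gamma_Sga^t)$, $t\in\Z$, follows a geodesic with one end
at a cusp, and is unbounded. This contradicts the compactness of $\Gamma_SgP$.
\hfill$\Box$

\medskip
\noindent{\it Proof of Theorem~\ref{dim}}: The second set is contained in the first
whenever $d\in\NN_F$, and every $d$ lies in some $\NN_F$. By Theorem~\ref{main} the
second set has dimension at least $1$. It therefore suffices to show, for each
$\kappa>0$, that the set $Y$ of $z$ with $c(d^kz)>\kappa$ for all $k\geq0$ has dimension
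at most $1$.

Let $u_z=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)\in SL(2,\C)$ and
$x_z=\Gamma_Su_z$. The lattice $(u_wa^t)^{-1}\OO^2$ consists of the vectors
$(e^{t/2}(x-qw),e^{-t/2}q)$. By Mahler's criterion there is therefore a compact set
$\Omega\subset X_0$ such that, whenever $c(w)>\kappa$, we have $\pi(x_wa^t)\in\Omega$
for all large real $t$. Multiplying on the left by ${\rm diag}(d^k,d^{-k})\in\Gamma_S$
we see that
$$x_za^t(a')^k=x_{d^{2k}z}\,a^{t-2k\log d}.$$
So for $z\in Y$ all the limit points of $x_za^t$, as $t\to\infty$, lie in the compact
set
$$Z=\{x\in X\mid\pi(xa^t(a')^k)\in\Omega\mbox{ for all } t\in\Z,\ k\geq0\}.$$
By Lemma~\ref{entropy}, $a$ has topological entropy at most $1$ on $Z$, and hence on
$\pi(Z)$.

Let $\epsilon>0$, and let $r>0$ be small compared with the injectivity radius near
$\pi(Z)$. For some $n$, the set $\pi(Z)$ is covered by at most $e^{(1+\epsilon)n}$ open
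subsets $U$ of $X_0$, each meeting $\pi(Z)$, such that $Ua^t$ has diameter less than $r$
for $0\leq t\leq n$. For each $z\in Y$ there is a $j_0$ such that $\pi(x_za^{jn})$ lies
in one of these sets for every $j\geq j_0$. Thus $Y$ is a countable union of pieces on
which $j_0$ is constant and whose diameter is less than $re^{-j_0n}$.

Suppose that $z,z'$ lie in one piece and visit the same sets $U$ for $j_0\leq j<j_1$.
Their orbits in $X_0$ are then within $r$ of each other from time $j_0n$ to time $j_1n$.
At time $t$ they differ by $u_{(z'-z)e^t}$, which is small at time $j_0n$ and grows by
the factor $e$ at each step. By the choice of $r$ it stays $O(r)$, so
$|z-z'|\ll e^{-j_1n}$. Hence each piece is covered by $e^{(1+\epsilon)j_1n}$ sets of
diameter $O(e^{-j_1n})$, for every $j_1>j_0$. So $\dim Y\leq1+\epsilon$. \hfill$\Box$

\begin{remark}{\rm
Over $\Q$, case (1) cannot occur for a compactly supported measure of positive entropy,
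since $SL(2)$ has no nontrivial proper semisimple subgroup. The same proof then shows
that the real numbers $z$ with $\inf_kc(d^kz)>0$ form a set of dimension zero. For the
sparse sequences of Corollary~\ref{cor:MLC} there is no invariance under $a'$, and we
have proved only the lower bound for $\dim E_\cD$.}
\end{remark}

\section{Application to continued fractions and quadratic forms}

We now take $\OO=\Z[i]$. Let $a_j$, $z_j$ and $p_j/q_j$ be the partial quotients, the
complete quotients and the convergents of $z\notin\Q(i)$ for the Hurwitz algorithm. Then
$|z_j-a_j|\leq1/\sqrt2$, the $|q_j|$ are strictly increasing, and
$|q_j||q_jz-p_j|=|z_{j+1}+q_{j-1}/q_j|^{-1}$; see \cite{DN}, \S\S3 and 5. Therefore
\begin{equation}\label{pq}
|a_{j+1}|\leq\big(|q_j|\langle q_jz\rangle\big)^{-1}+1+1/\sqrt2 .
\end{equation}

\begin{corollary}
i) The numbers $z\notin\Q(i)$ for which the Hurwitz partial quotients $a_j$, $j\geq1$,
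of all the numbers $2^{k!}z$ have a common bound form a set of Hausdorff dimension at
least $1$.

ii) Consider the numbers $z\notin\Q(i)$ such that, for every positive integer $n$
composed of primes congruent to $\pm1$ modulo $8$, all but finitely many of the Hurwitz
partial quotients of $nz$ have absolute value less than $6$. They form a set of
Hausdorff dimension $1$.
\end{corollary}

\proof Assertion (i) follows from Corollary~\ref{cor:MLC}, (\ref{equiv}) and (\ref{pq}).
For (ii) take $F=\Q(\sqrt2)$ and $N=3$. Since $2\sqrt3+1+1/\sqrt2<6$, the lower bound
follows from Theorem~\ref{dim} and (\ref{pq}). Conversely, a bound for the partial
quotients of a number $w$ gives a lower bound for $m(w)$ depending only on that bound
(\cite{Hi}, Theorem~1). We apply this to a complete quotient of $nz$, which has the same
Lagrange constant as $nz$. It follows that $\inf_kc(7^kz)>0$, and Theorem~\ref{dim}
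gives the upper bound. \hfill$\Box$

\medskip
Dani and Nogueira \cite{DN} showed that the form $(x-zy)(x-wy)$ takes a dense set of
values at Gaussian integers when $z$ or $w$ is generic. Our numbers give forms of the
opposite kind: their values avoid a disc about the origin, and the disc grows in
proportion to $d_k$ when $y$ is restricted to the nonzero multiples of $d_k$.

\begin{corollary}
Let $\{d_k\}$, $\kappa$ and $E$ be as in Theorem~\ref{main}, let $z,w$ be distinct
points of $E$, and let $Q(x,y)=(x-zy)(x-wy)$. Then for all $k\geq0$, $x\in\OO$ and
nonzero $y\in d_k\OO$,
$$|Q(x,y)|\geq\textstyle\frac12\kappa|z-w|\,d_k .$$
\end{corollary}

\proof By Theorem~\ref{main}(i) both factors have absolute value at least
$\kappa d_k/|y|$. The larger of the two is at least $|z-w||y|/2$. \hfill$\Box$

\end{document}
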